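\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\Large\bf Nonconvergent Electoral Equilibria\\ under Almost All Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study pure Nash equilibria of Hotelling's model when the election is decided by a scoring rule. Cox conjectured in 1987 that equilibria with divergent platforms are common for best-rewarding rules and rare for worst-punishing ones. We show that they are typical for both. As the number of candidates grows, the proportion of scoring rules with a nonconvergent equilibrium tends to one, for every continuous voter distribution function with a positive derivative at the median. For symmetric unimodal distributions we also prove a topological version, in which the divergence stays bounded away from zero. In the other direction, we answer a question of Cahan, McCabe-Dansted and Slinko: concave rules have no nonconvergent equilibria. Except for Borda's rule, this holds in issue spaces of any dimension. Finally, deciding whether a given rule has a nonconvergent equilibrium is NP-complete, even when voters are uniformly distributed.
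\end{abstract}

\section{Introduction}

In the model of Hotelling \cite{hotelling} and Downs \cite{downs}, candidates choose platforms on a line and voters prefer nearer platforms to more distant ones. Two candidates meet at the median. With more candidates the outcome depends on the electoral system, and one wants to know which systems draw the candidates together, which sustain a stable variety of platforms, and which have no equilibrium at all.

Cox \cite{cox} studied this question for scoring rules, under which a candidate receives $s_j$ points from each voter who ranks her $j$th. He showed that convergent Nash equilibria (CNE), in which all platforms coincide, exist exactly when the rule is not best-rewarding. About nonconvergent Nash equilibria (NCNE) he made a conjecture \cite[p.~93]{cox}: they should be ``fairly common'' for best-rewarding rules and ``at best rare'' for worst-punishing ones.

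Cahan, McCabe-Dansted and Slinko \cite{cms} took up the conjecture for uniformly distributed voters. They found several classes of rules with NCNE and several without. With four or five candidates, they showed that NCNE require all scores but the first and last to be equal, so the rules that have them form a null set. They asked whether any concave rule has an NCNE and whether their results extend to other distributions and to higher dimensions. They also remarked that a general characterisation seemed intractable. It is still listed as open in \cite{cs}.

Our main result is that, with many candidates, almost every scoring rule has an NCNE. Cox did not define ``common'' or ``rare'', so we consider two standard readings. The first uses volume in the simplex of score vectors. The proportion of rules with an NCNE tends to one, among best-rewarding and worst-punishing rules alike (Theorem~\ref{random}). For the former we need only a positive density at the median, and for the latter one rule works for all nonatomic distributions at once. The second reading fixes the shape of the score vector and lets the number of candidates grow. For symmetric unimodal distributions, an open and dense set of shapes gives NCNE whose extreme platforms are separated by a nonvanishing share of the voters (Theorem~\ref{curves}). On both readings Cox's conjecture is true for best-rewarding rules and false for worst-punishing ones.

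Convergence is guaranteed by a stronger property, namely concavity. Every concave rule other than Borda's forces convergence in an arbitrary issue space, and Borda's rule does so on the line when the median is unique (Theorem~\ref{concave} and Corollary~\ref{concavecor}). Lastly, the general problem is indeed intractable: deciding from the score vector whether an NCNE exists is NP-complete (Theorem~\ref{hard}).

Section~\ref{model} sets up the model, and Section~\ref{prelim} gives a local test for equilibrium on which all our constructions rest. Section~\ref{none} treats concave rules, Section~\ref{exist} contains the existence theorems, and Section~\ref{complexity} the hardness theorem. Earlier work is discussed in Section~\ref{lit} and open questions in Section~\ref{concl}.

\section{The model}\label{model}

The issue space is an interval of the real line. An \emph{electorate} is a nonatomic probability distribution on it, with distribution function $F$. The \emph{uniform electorate} is the uniform distribution on the issue space $[0,1]$. An electorate is \emph{symmetric unimodal} if it has a density that is a nonincreasing function of the distance from some point.

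There are $m\ge3$ candidates, who simultaneously choose positions $x_1,\dots,x_m$. Voters rank them by distance and break ties by a fair lottery. A \emph{scoring rule} is a vector $s$ with $s_1\ge\dots\ge s_m$ and $s_1>s_m$. A candidate's \emph{score} is the expected number of points she receives from a random voter. A profile is an \emph{equilibrium} if no candidate can raise her score by moving. It is a CNE if all positions coincide and an NCNE otherwise. We write $(t,x_{-j})$ for the profile obtained from $x$ by moving candidate $j$ to $t$.

Put $\bar s=\frac1m\sum_j s_j$ and $d_k=s_k-s_{k+1}$. The candidates' scores always sum to $m\bar s$. Positive affine transformations of $s$ do not change the equilibria, and we call $s$ \emph{normalised} if $s_1=1$ and $s_m=0$. In the terminology of Myerson \cite{myerson99}, a normalised rule is \emph{best-rewarding} if $\bar s<1/2$ and \emph{worst-punishing} if $\bar s>1/2$. A rule is \emph{concave} if $d_1\le\dots\le d_{m-1}$, and it is \emph{Borda's rule} if all the $d_k$ are equal.

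\begin{thm}[Cox \cite{cox}]\label{cox}
A scoring rule has a CNE if and only if it is not best-rewarding.
\end{thm}

\section{Preliminaries}\label{prelim}

Profiles will be sorted, so that $x_1\le\dots\le x_m$. A \emph{cut} is an index $k$ with $x_k<x_{k+1}$. The cuts divide the candidates into \emph{clusters}. The average of a vector $w$ over a set $C$ of indices is denoted by $\av{w}_C$.

It helps to replace the lottery by \emph{ordered tie-breaking}. Voters to the left of a cluster rank its members by increasing index, and voters to its right by decreasing index. Let $u_j(x)$ be the resulting score of candidate $j$. We call it her \emph{slot score}. Note that voters left of $x_1$ rank her $j$th, and voters right of $x_m$ rank her $(m+1-j)$th.

\begin{lemma}\label{slot}
Every member of a cluster $C$ has score $\av{u}_C$. With $F_{ij}=F\bigl(\frac{x_i+x_j}2\bigr)-\frac12$, we have
\begin{equation}\label{u}
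u_j(x)=\frac{s_j+s_{m+1-j}}2+\sum_{i>j}d_{i-j}F_{ij}-\sum_{i<j}d_{j-i}F_{ij}.
\end{equation}
In an equilibrium, a cluster $C=\{a,\dots,b\}$ in the interior of the issue space satisfies
\begin{equation}\label{ends}
u_a\le\av{u}_C\quad\text{and}\quad u_b\le\av{u}_C.
\end{equation}
\end{lemma}

\begin{proof}
The total score of a cluster does not depend on how ties are broken, which gives the first statement. Apart from a null set, a voter at $v$ ranks at least $k$ candidates above $j$ exactly when $v<(x_{j-k}+x_j)/2$ or $v>(x_j+x_{j+k})/2$. Here a condition is omitted if its index is out of range. Hence
\[
u_j=s_1-\sum_{i<j}d_{j-i}\bigl(\tfrac12+F_{ij}\bigr)-\sum_{i>j}d_{i-j}\bigl(\tfrac12-F_{ij}\bigr),
\]
which is \eqref{u}. If $a$ moves slightly to the left she stands alone, so her score is her new slot score. Continuity gives the first inequality in \eqref{ends}, and the second is symmetric.
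\end{proof}

By \eqref{u}, $u_j$ is nonincreasing in $x_i$ for $i<j$ and nondecreasing in $x_i$ for $i>j$. Because of this, only local moves need checking once all scores are equal.

\begin{lemma}\label{test}
A sorted profile $x$ is an equilibrium if the following hold:
\begin{enumerate}
\item[(a)] $\sum_{j\le k}(u_j(x)-\bar s)=0$ for every cut $k$;
\item[(b)] $u_1(x)\le\bar s$ and $u_m(x)\le\bar s$;
\item[(c)] $u_j(t,x_{-j})\le\bar s$ for every cut $k$, both $j\in\{k,k+1\}$ and all $t\in[x_k,x_{k+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), every candidate has score $\bar s$. Suppose one of them moves right, to $t$. Let $k$ be the largest index with $x_k<t$, and let $x'$ be the new profile after sorting. Then $x'_i\ge x_i$ for $i<k$, $x'_k=t$, and $x'_i=x_i$ for $i>k$. Thus
\[
u_k(x')\le u_k(t,x_{-k})\le\bar s,\qquad u_j(x')\le u_j(x)\quad(j>k).
\]
The bound by $\bar s$ is (c) if $k<m$. If $k=m$ it follows from (b), since $u_m$ is nonincreasing in $x_m$. If $t$ was unoccupied, the mover's score is $u_k(x')$. If it was occupied by a cluster $C$, her score is the average of $u(x')$ over $\{k\}\cup C$. Both are at most $\bar s$. Moves to the left are symmetric.
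\end{proof}

The next lemma locates the equilibria of rules that are close to a symmetric rule.

\begin{lemma}\label{local}
Let $s^0$ be a rule for which $s^0_j+s^0_{m+1-j}$ is constant and all differences $d^0_k$ are at least $\lambda>0$. Suppose $|s_j-s^0_j|\le\delta$ for all $j$. Then every equilibrium of $s$ for the uniform electorate satisfies $|x_j-\frac12|\le 4\delta/(\lambda(m-1))$ for all $j$.
\end{lemma}

\begin{proof}
Put $y_j=x_j-\frac12$ and $R=\max_j|y_j|$. By symmetry assume $y_1=-R$. Let the first cluster have $n$ members and let $\sigma$ be the mean of $s^0$. By Lemma~\ref{slot}, the score of candidate~1 under $s^0$ is
\[
\sigma+\frac1n\sum_{i\le n<j}d^0_{j-i}\frac{y_j-R}2\le\sigma-\frac\lambda2\sum_{j\ge2}(R-|y_j|).
\]
If she moves to $\frac12$, then by \eqref{u} every slot score at that position is at least $\sigma+\frac\lambda2\sum_{j\ge2}|y_j|$. She gains at least $\lambda(m-1)R/2$ under $s^0$, and so at least $\lambda(m-1)R/2-2\delta$ under $s$. This cannot be positive.
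\end{proof}

\section{Rules with no NCNE}\label{none}

Theorem 4.7 of \cite{cms} shows that an NCNE of a concave rule would need more than half of the candidates at one extreme position. We rule out NCNE altogether. The argument uses no geometry: a candidate does at least averagely well by copying a random rival.

\begin{thm}\label{concave}
Let $s$ be a concave rule other than Borda's. Let the set of platforms be arbitrary, and let each voter have an arbitrary weak order on it, breaking ties between candidates by a fair lottery. Then in every equilibrium almost every voter is indifferent between all the candidates.
\end{thm}

\begin{proof}
For integers $0\le a<b\le m-1$ put
\[
J(a,b)=\frac{b-a}{b-a+1}\sum_{j=a+1}^{b+1}s_j .
\]
We claim that for $a<b<c$,
\begin{equation}\label{J}
J(a,b)+J(b,c)\ge J(a,c),
\end{equation}
with strict inequality unless $s$ is affine on $\{a+1,\dots,c+1\}$. For an affine sequence $J(a,b)$ is its integral from $a+1$ to $b+1$, so the two sides agree. We may therefore subtract a supporting line at $b+1$ and assume that $s_{b+1}=0$ and all $s_j\le0$. Every other $s_j$ in the range has coefficient $\frac{b-a}{b-a+1}$ or $\frac{c-b}{c-b+1}$ on the left, and the strictly larger coefficient $\frac{c-a}{c-a+1}$ on the right. This proves the claim.

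Let candidate $i$ adopt the platform of a uniformly chosen rival. Fix a voter, and let $0=N_0<N_1<\dots<N_r=m-1$ be the cumulative sizes of that voter's indifference classes of rivals, best class first. With probability $(N_l-N_{l-1})/(m-1)$ the candidate joins class $l$ and shares places $N_{l-1}+1,\dots,N_l+1$. By \eqref{J}, her expected points from this voter are
\[
\frac1{m-1}\sum_{l=1}^rJ(N_{l-1},N_l)\ge\frac{J(0,m-1)}{m-1}=\bar s .
\]
If $r\ge2$ the inequality is strict, because the last use of \eqref{J} involves the whole of $s$, which is not affine.

In equilibrium, then, every score is at least $\bar s$, and hence equal to $\bar s$. So for each $i$, almost every voter is indifferent between all rivals of $i$. Since $m\ge3$, any two candidates are rivals of a third.
\end{proof}

\begin{cor}\label{concavecor}
\begin{enumerate}
\item[(a)] Let voters in $\mathbb R^n$ rank platforms by Euclidean distance, and suppose their distribution is not concentrated on a hyperplane. Then no concave rule other than Borda's has an NCNE.
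\item[(b)] If an electorate on the line has a unique median, no concave rule has an NCNE.
\end{enumerate}
\end{cor}

\begin{proof}
The voters indifferent between two distinct platforms lie on a hyperplane, which gives (a). For (b) only Borda's rule remains. A Borda score is the sum of the candidate's vote shares in pairwise contests. Take a candidate farthest from the median $\mu$, and suppose she is not at $\mu$. Her share is at most $1/2$ against every rival, and less than $1/2$ against a rival at $\mu$. After a move to $\mu$ it is $1/2$ against a rival at $\mu$ and more than $1/2$ against any other. So the move is profitable.
\end{proof}

\section{Rules allowing NCNE}\label{exist}

All rules in this section are normalised.

\subsection{Bipositional NCNE for every electorate}

The following criterion does not mention the electorate. It will handle the worst-punishing case of both existence theorems.

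\begin{prop}\label{two}
Let $1\le k<m$ and $0<p<1$, and put $\varphi_j=ps_j+(1-p)s_{m+1-j}-\bar s$. Suppose that $\sum_{j\le k}\varphi_j=0$, and that $\varphi_1,\varphi_k,\varphi_{k+1},\varphi_m\le-\gamma$, where $0<\gamma<\min(p,1-p)$. Then for every electorate there is an NCNE with $F(x_m)-F(x_1)=\gamma$.
\end{prop}

\begin{proof}
Choose $z$ and $\delta>0$ with $F(z)=p$ and $F(z+\delta)-F(z-\delta)=\gamma$. Both $z\pm\delta$ lie in the issue space, since $0<F(z\pm\delta)<1$. Place $k$ candidates at $z-\delta$ and the rest at $z+\delta$. The first cluster has total score $\sum_{j\le k}(\varphi_j+\bar s)=k\bar s$. In any sorted profile within $[z-\delta,z+\delta]$ we have $u_j-\bar s\le\varphi_j+\gamma$. So Lemma~\ref{test} applies.
\end{proof}

\begin{examp}
The rule $(1,1,\frac12,\frac12,\frac12,0)$ is shown in \cite{cms} to have NCNE for the uniform electorate. Taking $k=3$, $p=1/2$ and $\gamma=1/12$, we see that it has them for every electorate.
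\end{examp}

\subsection{Random scoring rules}

Let $S_m$ be the simplex of normalised $m$-candidate rules, and let $P_m$ be the uniform probability measure on it. The map $s_j\mapsto1-s_{m+1-j}$ shows that the best-rewarding and the worst-punishing rules each have measure $1/2$.

\begin{defn}
A family $\mathcal F$ of electorates is \emph{regular} if for each $F\in\mathcal F$ there are numbers $\mu$ and $\rho>0$ such that $F(\mu+t/\rho)=\frac12+t+o(t)$ as $t\to0$, uniformly over $\mathcal F$.
\end{defn}

Any single $F$ with a positive derivative at the median forms a regular family. So do all electorates with log-concave densities, taken together. Indeed, for these $F'\circ F^{-1}$ is positive and concave on $(0,1)$, so its value at $\frac12+t$ is within a factor $1\pm2|t|$ of its value at $\frac12$.

\begin{thm}\label{random}
Fix a regular family $\mathcal F$. Consider the rules $s\in S_m$ that have an NCNE for every electorate in $\mathcal F$ and, if $s$ is worst-punishing, for every electorate whatsoever. Let $E_m$ be the interior of this set. Then $P_m(E_m)\to1$ as $m\to\infty$.
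\end{thm}

A random rule is Borda's rule plus a small Brownian perturbation. We first show that NCNE correspond to certain polygons built from the perturbation, and then that these polygons almost surely exist.

Put $\varepsilon=m^{-1/2}$. For $s\in S_m$ define $\xi_m\in C[0,1]$ by
\[
s_j=\frac{m-j}{m-1}+\varepsilon\,\xi_m\Bigl(\frac{j-1}{m-1}\Bigr)
\]
and linear interpolation. Consider a sequence of rules for which $\xi_m$ converges uniformly to a function $\xi$, and put
\[
h(\tau)=\frac{\xi(\tau)+\xi(1-\tau)}2-\int_0^1\xi,\qquad H(\tau)=\int_0^\tau h .
\]
Then $h(1-\tau)=h(\tau)$ and $H(1-\tau)=-H(\tau)$. Uniformly in $j$,
\begin{equation}\label{sumdiff}
\frac{s_j+s_{m+1-j}}2-\bar s=\varepsilon h(j/m)+o(\varepsilon),\qquad s_j-s_{m+1-j}=1-\frac{2j}m+o(1).
\end{equation}
In particular, if $h(0)>0$ the rules are eventually best-rewarding.

\begin{defn}
An \emph{equilibrium polygon} is a convex piecewise linear function $Y$ on $[0,1]$ with $Y(0)=Y(1)=0$ and corners $0<\tau_1<\dots<\tau_r<1$, where $r\ge1$ and no $\tau_l$ equals $1/2$, that has the following property. The function
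\[
W(\tau)=H(\tau)+(1-2\tau)Y(\tau)
\]
vanishes at every corner, and all its one-sided derivatives at $0$, at $1$ and at the corners are negative.
\end{defn}

\begin{prop}\label{polygon}
If $\xi_m\to\xi$ and there is an equilibrium polygon, then for all large $m$ the rule has an NCNE for every $F\in\mathcal F$.
\end{prop}

\begin{proof}
All estimates below are uniform over $\mathcal F$. Consider sorted profiles $x_j=\mu+2\varepsilon y_j/\rho$ with the $y_j$ in a fixed bounded set. Then $F_{ij}=\varepsilon(y_i+y_j)+o(\varepsilon)$. Slot scores are linear in $s$. We apply \eqref{u} to the Borda part of $s$. For the part $\varepsilon\xi_m$ we use that the voters left of $x_1$, and those right of $x_m$, each have mass $\frac12+o(1)$. This gives, uniformly,
\begin{equation}\label{expand}
\frac{u_j-\bar s}\varepsilon=h(j/m)+\Bigl(1-\frac{2j}m\Bigr)y_j+\frac1m\sum_{i>j}y_i-\frac1m\sum_{i<j}y_i+o(1).
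\end{equation}

Set $\tau_0=0$, $\tau_{r+1}=1$, $k_l=\lfloor m\tau_l\rfloor$ and $z^*=(Y(\tau_1),\dots,Y(\tau_r))$. For $z$ in a small closed ball around $z^*$, let $Y^z$ be the polygon with values $z_l$ at $\tau_l$ and zero at the ends. Its slopes are strictly increasing. Define a profile by letting $y_j$, for $k_{l-1}<j\le k_l$, be the slope of $Y^z$ on $(\tau_{l-1},\tau_l)$.

The right side of \eqref{expand} is then a discretisation of $h+(1-2\tau)(Y^z)'-2Y^z$, which is the derivative of $H+(1-2\tau)Y^z$. Hence, uniformly in $z$,
\[
\Psi_l(z):=\frac1{\varepsilon m}\sum_{j\le k_l}(u_j-\bar s)\longrightarrow H(\tau_l)+(1-2\tau_l)z_l=(1-2\tau_l)(z_l-z_l^*).
\]
The continuous map with coordinates $z_l-\Psi_l(z)/(1-2\tau_l)$ therefore converges uniformly to the constant $z^*$. By Brouwer's theorem it has, for large $m$, a fixed point $z=z^*+o(1)$. The corresponding profile is nonconvergent and satisfies Lemma~\ref{test}(a).

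At this profile \eqref{expand} tends to $W'(0+)<0$ for $j=1$ and to $W'(1-)<0$ for $j=m$, which gives (b). Now move candidate $k_l$ or $k_l+1$ to a point of the gap between them, with rescaled coordinate $w$. For her, \eqref{expand} equals
\[
h(\tau_l)+(1-2\tau_l)w-2Y(\tau_l)+o(1).
\]
The main term is affine in $w$, and at the two ends of the gap it tends to $W'(\tau_l-)$ and $W'(\tau_l+)$. Both are negative, so (c) holds.
\end{proof}

We now turn to the probabilistic part. Write $D(\sigma,\tau)=\int_\sigma^\tau(h(t)-h(\sigma))\,dt$. The standard facts about Brownian motion used below can be found in \cite{mp}.

\begin{lemma}\label{brown}
Let $\xi$ be a Brownian bridge. Almost surely $h(0)\ne0$ and the following hold.
\begin{enumerate}
\item[(a)] As $r\downarrow0$, both $r^{-2}D(0,r)$ and $r^{-2}\int_{1/2-r}^{1/2}(h(t)-h(\frac12))\,dt$ have upper limit $+\infty$ and lower limit $-\infty$.
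\item[(b)] For all rationals $0<\delta<\tau^*<1/2$ and $C>0$ there is a finite chain $\tau^*=t_0>t_1>\dots>t_n>0$ with $t_n\le\delta$ such that, for each $i<n$,
\[
t_i-t_{i+1}\le\delta\quad\text{and}\quad D(t_{i+1},t_i)\ge C(t_i-t_{i+1})^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $h(0)=-\int\xi$ is a nondegenerate Gaussian. On $[0,\frac12]$ the centred Gaussian process $h(\tau)-h(0)$ has covariance $\frac12\min(\sigma,\tau)$, so up to scale it is a Brownian motion. Statements (a) and (b) concern only this process.

For a Brownian motion $B$, the variable $r^{-3/2}\int_0^rB$ has a nondegenerate Gaussian law that does not depend on $r$. So with positive probability it exceeds $1$ for arbitrarily small $r$. By Blumenthal's zero-one law this probability is one. Symmetry and time reversal give (a).

For (b), fix $\delta$, $\tau^*$ and $C$. Subtracting $2Ct$ from $h(t)$ lowers $D(\sigma,\tau)$ by $C(\tau-\sigma)^2$, and by the Cameron--Martin theorem it preserves null sets. So it suffices to treat $C=0$. Let $B(r)=h(\tau^*-r)-h(\tau^*)$, continued beyond $r=\tau^*$ with independent Brownian increments, and put
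\[
X(r)=\int_0^r(B(v)-B(r))\,dv=-\int_0^r v\,dB(v).
\]
For $r\le\tau^*$ this equals $D(\tau^*-r,\tau^*)$. The process $X$ is a Brownian motion run on a clock proportional to $r^3$. For $0<\eta<\delta$ let $R=\inf\{r\ge\eta:X(r)\ge0\}$. By the arcsine law for Brownian zeros,
\[
\Pr(R>\delta)=\frac1\pi\arcsin\bigl((\eta/\delta)^{3/2}\bigr)\le(\eta/\delta)^{3/2}.
\]
Repeat the construction with $B(R+\cdot)-B(R)$, and so on. The strong Markov property gives independent copies $R_1,R_2,\dots$ of $R$, each at least $\eta$. If the first $\lceil1/\eta\rceil$ of them are at most $\delta$, then the positive numbers among $t_i=\tau^*-R_1-\dots-R_i$ form the required chain. So the probability that no chain exists is at most $\lceil1/\eta\rceil(\eta/\delta)^{3/2}$. This tends to zero with $\eta$.
\end{proof}

\begin{lemma}\label{iron}
If $h(0)>0$ and (a) and (b) of Lemma~\ref{brown} hold, then there is an equilibrium polygon.
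\end{lemma}

\begin{proof}
Put $\Phi(\tau)=H(\tau)/(1-2\tau)$ on $[0,\frac12)$. Since $h=(1-2\tau)\Phi'-2\Phi$, for $\sigma<\tau$ we have
\begin{equation}\label{tangent}
(1-2\tau)\bigl[\Phi(\tau)-\Phi(\sigma)-\Phi'(\sigma)(\tau-\sigma)\bigr]=D(\sigma,\tau)+2\Phi'(\sigma)(\tau-\sigma)^2 .
\end{equation}
As $\Phi(0)=0$ and $\Phi'(0)=h(0)>0$, the function $\Phi$ takes positive values. Also, $\Phi(\frac12-r)=-\frac1{2r}\int_{1/2-r}^{1/2}h$ tends to $-h(\frac12)/2$ as $r\downarrow0$, and by (a) it exceeds this limit for some $r$. So for a rational $\tau^*$ close to $\frac12$ the open set
\[
V=\{\tau\in(0,\tau^*):\Phi(\tau)>\max(0,\Phi(\tau^*))\}
\]
is nonempty. By (a) and \eqref{tangent}, so is $V'=\{\tau\in(0,\tau^*):\Phi(\tau)>\tau\Phi'(0)\}$.

Apply (b) with $C>2\max_{[0,\tau^*]}|\Phi'|$ and with $\delta$ so small that the chain meets both $V$ and $V'$. Let $T$ consist of the chain and $0$. Then for every $\sigma\in T\setminus\{\tau^*\}$ there is a larger $\tau\in T$ with
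\begin{equation}\label{chord}
\frac{\Phi(\tau)-\Phi(\sigma)}{\tau-\sigma}>\Phi'(\sigma).
\end{equation}
For $\sigma=0$ take $\tau\in V'$. Otherwise take the next point of the chain and use \eqref{tangent}.

Let $Z$ be the least concave nondecreasing function on $[0,\frac12]$ with $Z\ge\Phi$ on $T$. It is piecewise linear, $Z(0)=0$, and its corners are points of $T$ at which $Z=\Phi$. Since $T$ meets $V$, there is at least one corner, all corners lie below $\tau^*$, and $Z$ is constant after the last of them. If $\sigma$ is $0$ or a corner, concavity and \eqref{chord} give $Z'(\sigma+)>\Phi'(\sigma)$. At a corner $Z'(\sigma-)$ is larger still.

Set $Y(\tau)=Y(1-\tau)=-Z(\tau)$ for $\tau\le\frac12$. Then $Y$ is convex and has no corner at $\frac12$. On $[0,\frac12)$ we have $W=(1-2\tau)(\Phi-Z)$, which has the required zeros and negative derivatives. The identity $W(1-\tau)=-W(\tau)$ gives them on the other half.
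\end{proof}

\begin{lemma}\label{wp}
Suppose $\xi_m\to\xi$, $h(0)<0$, and (a) of Lemma~\ref{brown} holds. Then for all large $m$ the rule has an NCNE for every electorate.
\end{lemma}

\begin{proof}
Put $G(\tau)=H(\tau)/(\tau(1-\tau))$. Then
\[
G(\tau)-h(0)=\frac{D(0,\tau)+h(0)\tau^2}{\tau(1-\tau)}.
\]
As $\tau\downarrow0$ this tends to zero, and by (a) it changes sign infinitely often. Start from a small point where it is positive and apply the mean value theorem up to the next zero. We obtain $\tau$ with $h(0)<G(\tau)<0$ and $G'(\tau)<0$.

In Proposition~\ref{two} take $k=\lfloor m\tau\rfloor$ and $p=\frac12+\varepsilon\theta$. By \eqref{sumdiff}, for bounded $\theta$,
\[
\varphi_j/\varepsilon=h(j/m)+\theta(1-2j/m)+o(1).
\]
So the linear equation $\sum_{j\le k}\varphi_j=0$ has a solution $\theta=-G(\tau)+o(1)$. Then $\varphi_1/\varepsilon$ tends to $h(0)-G(\tau)$ and $\varphi_m/\varepsilon$ tends to $h(0)+G(\tau)$. Both $\varphi_k/\varepsilon$ and $\varphi_{k+1}/\varepsilon$ tend to $h(\tau)-(1-2\tau)G(\tau)=\tau(1-\tau)G'(\tau)$. All these limits are negative.
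\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
Under $P_m$ the $d_k$ are distributed as independent exponential variables divided by their sum. By Donsker's theorem, $\xi_m$ converges in distribution to a Brownian bridge $\xi$. By Skorokhod's representation theorem we may assume that it converges uniformly, almost surely (see \cite{bill} for both theorems).

Fix an outcome for which this convergence and the conclusions of Lemma~\ref{brown} hold. Then \emph{every} sequence of rules with limit $\xi$ eventually has the property stated in the theorem. This follows from Lemma~\ref{iron} and Proposition~\ref{polygon} if $h(0)>0$, and from Lemma~\ref{wp} if $h(0)<0$. Suppose our random rule lay outside $E_m$ infinitely often. Each time, we could replace it by a rule without the property whose entries differ from its own by at most $1/m$. The limit would still be $\xi$, a contradiction. So almost surely the random rule lies in $E_m$ for all large $m$, and $P_m(E_m)\to1$.
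\end{proof}

The equilibria of Proposition~\ref{polygon} have width of order $m^{-1/2}$. For the uniform electorate no larger order is possible: Lemma~\ref{local}, with $s^0$ equal to Borda's rule, places every equilibrium within $4m^{-1/2}\max|\xi_m|$ of the median. Wider divergence requires rules far from Borda's, to which we now turn.

\subsection{Generic score curves}

A \emph{score curve} is a continuous nonincreasing function $f$ on $[0,1]$ with $f(0)=1$ and $f(1)=0$. For each $m$ it defines the rule $s_j=f\bigl(\frac{j-1}{m-1}\bigr)$, and $\bar s$ tends to $\bar f=\int_0^1f$. We give the set of score curves the uniform metric.

\begin{thm}\label{curves}
There is an open and dense set of score curves $f$ with the following property. For some $\gamma>0$ and all large $m$, the rule defined by $f$ has, for every symmetric unimodal electorate, an NCNE with $F(x_m)-F(x_1)\ge\gamma$. If $\bar f>1/2$, this holds for every electorate. If $\bar f<1/2$, any $\gamma<1-2\bar f$ will do.
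\end{thm}

In the next two results the electorate is symmetric unimodal with centre $0$, and positions are at first allowed anywhere in $\mathbb R$. A profile is \emph{symmetric} if $x_{m+1-j}=-x_j$ for all $j$. In that case $u_{m+1-j}=u_j$.

\begin{lemma}\label{balance}
Let $s$ be any rule and let $0=k_0<k_1<\dots<k_n<m/2$. There is a symmetric sorted profile, with all cuts among the numbers $k_l$ and $m-k_l$, such that $W_l:=\sum_{j\le k_l}(u_j-\bar s)\le0$ for all $l$, with equality whenever $k_l$ is a cut.
\end{lemma}

\begin{proof}
Fix a large $A$, and consider the simplex of vectors $g=(g_0,\dots,g_n)\ge0$ with sum $A$. Place the candidates $k_{l-1}<j\le k_l$ at $-(g_l+\dots+g_n)$, their mirror images symmetrically, and the rest at $0$. Map $g$ to the set of points $g'$ of the simplex that maximise $\sum_lg'_lW_l(g)$. By Kakutani's theorem there is a fixed point. There $W_l=\max_iW_i$ whenever $g_l>0$. Since $W_0=0$, we are done if $g_0>0$.

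Otherwise $g_l\ge A/n$ for some $l\ge1$. Every voter at distance less than $A/(2n)$ from $0$ then ranks the $2k_l$ outermost candidates last. As $A\to\infty$, the total score of these candidates tends to the sum of the last $2k_l$ entries of $s$. That sum is less than $2k_l\bar s$, because $2k_l<m$. So for large $A$ we have $W_l<0=W_0$, a contradiction.
\end{proof}

Given a score curve $f$ and an odd $q\ge3$, let $f_i$ be the mean of $f$ on $[\frac{i-1}q,\frac iq]$, and put
\[
\alpha=\max_i\Bigl(f\bigl(\tfrac{i-1}q\bigr)-f_i\Bigr),\qquad\beta=\min_i\Bigl(f_i-f\bigl(\tfrac iq\bigr)\Bigr).
\]
We call $f$ \emph{terraced} if $\alpha<\beta$ for some such $q$.

\begin{prop}\label{terrace}
Let $f$ be terraced, with $\bar f<1/2$. For all large $m$ and every symmetric unimodal electorate there is an NCNE with $F(x_m)-F(x_1)\ge1-2\bar s$.
\end{prop}

\begin{proof}
Write $q=2n+1$ and take the profile $x$ of Lemma~\ref{balance} with $k_l=\lfloor lm/q\rfloor$. It satisfies Lemma~\ref{test}(a). The error terms below do not depend on the electorate.

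The numbers $k_l$ and $m-k_l$ divide the candidates into $q$ blocks of size $m/q+O(1)$. Under ordered tie-breaking, voters rank each block consecutively. A voter who ranks a block $i$th among the blocks gives its members $f_i+o(1)$ points on average. The member with the least index receives $f(\frac{i-1}q)+o(1)$ if the voter is on the left, and $f(\frac iq)+o(1)$ if the voter is on the right.

Suppose that $l=0$ or that $k_l$ is a cut, so that $W_l=0$. Consider the block beginning at $k_l+1$. The sum of $u_j-\bar s$ over it is $W_{l+1}\le0$ if $l<n$, and $-2W_n=0$ if $l=n$. At least half of the voters lie to its right. Therefore
\begin{equation}\label{margin}
u_{k_l+1}(x)\le\bar s-\tfrac12(\beta-\alpha)+o(1).
\end{equation}
The case $l=0$ and symmetry give Lemma~\ref{test}(b).

Let $k=k_l$ be a cut and let $j\in\{k,k+1\}$, so that $j\le m+1-j$. We claim that $u_j(t,x_{-j})$ is nondecreasing in $t\in[x_k,x_{k+1}]$. For $1\le i<j$ we have $x_{j-i}\le x_{j+i}\le-x_{j-i}$. As $t\le0$, this gives $|t+x_{j+i}|\le|t+x_{j-i}|$. By unimodality,
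\[
F\Bigl(\frac{t+x_{j+i}}2\Bigr)-F\Bigl(\frac{t+x_{j-i}}2\Bigr)
\]
is nondecreasing in $t$. This is the coefficient of $d_i$ in the two sums of \eqref{u}. Their remaining terms are clearly nondecreasing, so the claim holds.

It thus suffices to check (c) at $t=x_{k+1}$. For $j=k+1$ this is \eqref{margin}. For $j=k$ put $x'=(x_{k+1},x_{-k})$. At $x'$, candidates $k$ and $k+1$ are adjacent in every ranking, so
\[
u_k(x')\le u_{k+1}(x')+\max_id_i\le u_{k+1}(x)+o(1)<\bar s .
\]
The cuts $m-k_l$ are symmetric, so $x$ is an equilibrium.

Finally, $F(x_1)\le u_1\le\bar s$, which gives the stated divergence. If $F(x_1)$ were $0$, the last member of the first cluster would have the largest slot score in it, and hence at least $\bar s$. We have just shown that her slot score is less than $\bar s$. So $0<F(x_1)\le F(x_m)<1$, and all positions lie in the issue space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
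Let $U_1$ be the set of terraced curves with $\bar f<1/2$. It is open, and Proposition~\ref{terrace} applies to it. Let $U_2$ be the set of curves for which there are $\tau\in(0,\frac12)$ and $p\in(0,1)$ such that $\varphi(t)=pf(t)+(1-p)f(1-t)-\bar f$ satisfies
\[
\int_0^\tau\varphi=0,\qquad\varphi(0)<0,\quad\varphi(\tau)<0,\quad\varphi(1)<0 .
\]
These curves have $\bar f>1/2$, since $\varphi(0)+\varphi(1)=1-2\bar f$. The coefficient of $p$ in the equation is $\int_0^\tau(f(t)-f(1-t))\,dt>0$. Hence $p$ depends continuously on $f$, and $U_2$ is open. For the same reason, the equation of Proposition~\ref{two} with $k=\lfloor m\tau\rfloor$ has a solution tending to $p$. So that proposition applies, with a fixed $\gamma$, for all large $m$.

It remains to show that $U_1\cup U_2$ is dense. It suffices to approximate a strictly decreasing $f$ with $\bar f\ne1/2$. For odd $q$ and $0<\delta<1/q$, let $g$ agree with $f$ at the points $i/q$, be constant on each $[\frac{i-1}q,\frac iq-\delta]$, and be linear on each $[\frac iq-\delta,\frac iq]$. For large $q$ the curve $g$ is close to $f$, whatever $\delta$ is. For fixed $q$ and $\delta\to0$, its parameter $\alpha$ tends to zero while $\beta$ has a positive limit. So if $\bar f<1/2$ we obtain $g\in U_1$.

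If $\bar f>1/2$, take $\tau=1/q$. The equation for $g$ gives $p=(\bar g-g_q)/(g_1-g_q)$. For large $q$ this is close to $\bar f\in(\frac12,1)$, uniformly in $\delta$, and so $\varphi(1)=1-p-\bar g<0$. Moreover,
\[
\varphi(0)\le p\alpha-(1-p)\beta,\qquad\varphi(\tau)\le-p\beta+(1-p)\alpha .
\]
Both bounds are negative for small $\delta$, so $g\in U_2$.
\end{proof}

\section{Computational complexity}\label{complexity}

The algorithm in \cite[Section~7]{cms} looks for NCNE by solving one linear program for each of the exponentially many clusterings. We show that no polynomial algorithm exists unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{hard}
For the uniform electorate, it is NP-complete to decide whether a given integer score vector has an NCNE. The same is true of deciding whether it has any equilibrium. Both statements hold for scores bounded by a polynomial in $m$.
\end{thm}

We reduce from 3SAT. Take a formula with $M$ clauses and variables $X_1,\dots,X_n$. Let $N=\max(M,n,N_0)$, where $N_0$ is a sufficiently large absolute constant. Asymptotic notation refers to $N\to\infty$ and is uniform over formulas. Put $m=10N^{11}$ and $\eta=N^{-5}$.

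The rule will be $s=m^2s^0+h$. The vector $h$ restricts where cuts can occur. It makes each clause a cluster that is just unstable. The vector $s^0$ allows a cut representing a true literal to stabilise that cluster.

Divide $1,\dots,m/2$ into \emph{units} $\{5i-4,\dots,5i\}$. The first $M$ units represent the clauses. They are followed, for each variable in turn, by three \emph{segments} of $2M$ units each. The last segment ends at $L=5M+30Mn$. Each unit has a \emph{level}:
\begin{itemize}
\item clause unit $c$ has level $10(n+1+M-c)$;
\item the units in the three segments of $X_i$ have levels $\lambda_i+6$, $\lambda_i-4$ and $\lambda_i$ respectively, where $\lambda_i=10(n+1-i)$;
\item the remaining units have level $0$.
\end{itemize}
Call $k$ \emph{marked} if $k$ or $m-k$ is one of $0,5,\dots,5M$ or the last index of a segment. Let $k(X_i)$ and $k(\neg X_i)$ be the last indices of the first and second segments of $X_i$. For a literal $\ell$, no other marked number is at distance less than $10M$ from $k(\ell)$.

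For multiples $k$ of $5$ in $[0,m/2]$ define
\[
\gamma_k=\begin{cases}
(\text{level of unit }c)+\eta/5&\text{if }k=5c-5\text{ with }1\le c\le M,\\
\lambda_i-3&\text{if }k=k(X_i),\\
-1&\text{for the other marked }k,\\
N^2&\text{for unmarked }k.
\end{cases}
\]
On unit $i$ let $h$ take the values $(\gamma_{5i-5},N^3,*,N^3,\gamma_{5i})$, with the middle entry chosen so that the average is the level of the unit. Extend $h$ by $h_{m+1-j}=h_j$. Thus $h=N^3\pi+O(N^2)$, where $\pi$ repeats the pattern $(0,1,-2,1,0)$.

Let $K$ consist of the numbers $k(\ell)-5c+2$ and $m-(k(\ell)-5c+2)$, for every clause $c$ and every literal $\ell$ in it. Then $|K|\le6N$ and $K\subset[5M,m-5M]$. Define $s^0$ by $s^0_j=-s^0_{m+1-j}$ and
\[
s^0_\kappa-s^0_{\kappa+1}=\frac1{m-1}+\begin{cases}\eta&\text{if }\kappa\in K,\\0&\text{otherwise.}\end{cases}
\]
The vector $s=m^2s^0+h$ is strictly decreasing and has $\bar s=o(1)$. A positive affine transformation turns it into a vector of polynomially bounded nonnegative integers.

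Write $x_j=\frac12+2y_j/m^2$. By Lemma~\ref{local}, every equilibrium has $|y_j|\le6N^3$. Consider any sorted profile in this range. Voters outside $[x_1,x_m]$ give candidate $j$ exactly $h_j$ points under $h$. Applying \eqref{u} to $m^2s^0$, we get
\begin{equation}\label{AB}
u_j=h_j+A_j+B_j+o(\eta),
\end{equation}
where
\[
A_j=\frac1{m-1}\sum_{i\ne j}\operatorname{sgn}(i-j)(y_i+y_j),\qquad
B_j=\eta\sum_{i:\,|i-j|\in K}\operatorname{sgn}(i-j)(y_i+y_j).
\]
On each cluster $A_j$ is affine in $j$, and $B_j=O(1/N)$ for all $j$. Let $\bar y$ be the mean of $y$. Since $LN^3/m=o(\eta)$, we also have
\begin{equation}\label{near}
A_j=y_j+\bar y+o(\eta)\quad(j\le L+1),\qquad
B_j=\eta\sum_{\kappa\in K}(y_j+y_{j+\kappa})\quad(j\le5M).
\end{equation}

\begin{lemma}\label{marked}
In any equilibrium of $s$ all cuts are marked, every clause unit is a cluster, and for no $i$ are both $k(X_i)$ and $k(\neg X_i)$ cuts.
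\end{lemma}

\begin{proof}
Let $C=\{a,\dots,b\}$ be a cluster. If $|C|\le2$, then \eqref{ends} gives $u_a=u_b=\av{u}_C$. By \eqref{u}, the slope of $u_j$ in $x_j$ is $(s_j-s_{m+1-j})/2$. So $b$ would gain by moving right if $b\le m/2$, and $a$ by moving left if $a>m/2$. Hence $|C|\ge3$ unless $C=\{m/2,m/2+1\}$.

Adding the inequalities \eqref{ends} and using that $A$ is affine on $C$, we obtain
\begin{equation}\label{both}
h_a+h_b\le2\av{h}_C+o(1).
\end{equation}
In particular $\pi_a+\pi_b\le2\av{\pi}_C+o(1)$. Suppose $\pi_a=1$, so that $|C|\ge3$. If $\pi_b\in\{0,1\}$, the sum of $\pi$ over $C$ is at most $1+\pi_b$. Then $2\av{\pi}_C\le\frac23(\pi_a+\pi_b)$, a contradiction. So $\pi_b=-2$, and there is a next cluster, which again begins with $\pi=1$. This cannot continue for ever. Thus no cluster begins with $\pi=1$, and by symmetry none ends with it. It follows that every cut is a multiple of $5$.

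Now $\av{h}_C\le20N$ and $h_a,h_b\ge-1$. So \eqref{both} excludes the value $N^2$ at either end of a cluster, and all cuts are marked. One cluster therefore contains $L+1,\dots,m-L$. It has $\av{h}_C=o(1)$, so $h_a\le1+o(1)$ by \eqref{both}, and it begins after the clause units.

For a cluster within $\{1,\dots,L\}$, \eqref{ends}, \eqref{AB} and \eqref{near} give $h_a\le\av{h}_C+o(1)$. The level of a clause unit exceeds all later levels by at least $4$. So a cluster beginning with a clause unit contains no further unit, and by induction each clause unit is a cluster. Finally, if $k(X_i)$ and $k(\neg X_i)$ were both cuts, the segment between them would be a cluster with $h_a=\lambda_i-3$ and $\av{h}_C=\lambda_i-4$. This is impossible.
\end{proof}

\begin{lemma}\label{sound}
If $s$ has an equilibrium, the formula is satisfiable.
\end{lemma}

\begin{proof}
By Lemma~\ref{marked} there is an assignment that makes $\ell$ true whenever $k(\ell)$ is a cut. Let $C$ be clause unit $c$, with first member $a$. By \eqref{ends}, \eqref{AB} and \eqref{near},
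\[
\eta/5+B_a\le\av{B}_C+o(\eta).
\]
So $B$ is not constant on $C$. Hence there are $j,j+1\in C$ and $\kappa\in K$ such that $j+\kappa$ is a cut, and therefore marked. Let $\kappa$ come from the literal $\ell$ of clause $c'$.

If $\kappa=m-(k(\ell)-5c'+2)$, then $m-j-\kappa=k(\ell)-(j+5c'-2)$ is marked. This is impossible, since $0<j+5c'-2<10M$. So $j+\kappa=k(\ell)+(j-5c'+2)$. As $|j-5c'+2|<10M$, we must have $j=5c'-2$. Thus $c'=c$ and $k(\ell)$ is a cut, so clause $c$ is satisfied.
\end{proof}

\begin{lemma}\label{complete}
If the formula is satisfiable, $s$ has an NCNE.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Take as cuts all marked numbers strictly between $0$ and $m$, except $k(\ell)$ and $m-k(\ell)$ for false literals $\ell$. Let $C_1,\dots,C_r$ be the clusters left of the central one, and put $a_l=\av{h}_{C_l}$. The two clusters of $X_i$ have averages $\lambda_i+6$ and $\lambda_i-2$ if $X_i$ is true, and $\lambda_i+1$ and $\lambda_i$ if it is false. So the sequence $a_1,\dots,a_r,0$ decreases by at least $1$ at each step.

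Place $C_l$ at $y=z_l$, its mirror image at $-z_l$, and the central cluster at $0$. On the box $|z_l+a_l|\le1/4$ the profile is sorted, $\bar y=0$, and $\av{u}_{C_l}-\bar s=a_l+z_l+o(1)$. Apply Brouwer's theorem to the map with coordinates $z_l-(\av{u}_{C_l}-\bar s)$. It gives $z_l=-a_l+o(1)$ with $\av{u}_{C_l}=\bar s$ for all $l$. By symmetry Lemma~\ref{test}(a) holds, and it suffices to check (b) and (c) on the left half.

Let $k\le L$ be a cut. Move $j\in\{k,k+1\}$ to a point of the gap with coordinate $w\le y_{k+1}$, and call her new slot score $u'_j$. We have $h_j=\gamma_k$, and the move changes $\bar y$ by $o(\eta)$.

If $k\ge5M$, then $\gamma_k$ is at least $1$ below the average of $h$ on the next cluster. So $u'_j\le\gamma_k+y_{k+1}+o(1)\le-1+o(1)<\bar s$.

If $k=5c-5$ with $c\le M$, then \eqref{AB}, \eqref{near} and the monotonicity of $y$ give $u'_j\le u_{k+1}(x)+o(\eta)$. Let $C$ be clause unit $c$, let $\ell$ be a true literal of this clause, and put $\kappa=k(\ell)-5c+2$. For the last two members $i$ of $C$, the index $i+\kappa$ lies beyond the cut $k(\ell)$, whereas $k+1+\kappa$ does not. So $y_{i+\kappa}\ge y_{k+1+\kappa}+1-o(1)$ for these two members. Every term of $B_i$ is nondecreasing in $i\in C$, and hence $\av{B}_C-B_{k+1}\ge\frac25\eta-o(\eta)$. Therefore
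\[
u_{k+1}(x)-\bar s=u_{k+1}(x)-\av{u}_C\le\frac\eta5-\frac{2\eta}5+o(\eta)=-\frac\eta5+o(\eta).
\]
This proves (c). The same estimate with $c=1$ and $k=0$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Hardness of both problems follows from Lemmas~\ref{sound} and~\ref{complete}. For membership in NP we use the linear program of \cite{cms}, with the set of cuts as the certificate. An NCNE has $0<x_1$ and $x_m<1$ \cite[Lemma~3.6]{cms}. By \eqref{u}, a deviator's score is affine on each unoccupied interval. So it suffices to compare her score with the scores at the occupied positions and with the one-sided limits at the ends of these intervals. Given the cuts, all of these are affine in the positions. We obtain polynomially many weak and strict linear inequalities, whose feasibility can be decided in polynomial time. The existence of a CNE is decided by Theorem~\ref{cox}.
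\end{proof}

\section{Related Literature}\label{lit}

The closest work is \cite{cms}, and several of our tools develop arguments from it. The device of adding the two inequalities \eqref{ends} comes from its treatment of convex rules (Theorem~4.3 there). Its Theorem~5.10 gives symmetric bipositional NCNE for even $m$ and uniform voters, and so already covers a set of worst-punishing rules of positive volume. Proposition~\ref{two} is an asymmetric, distribution-free relative of that result. The idea of matching cluster sizes to drops in the scores, which underlies terraced curves, appears in its Theorem~5.5. Its Example~4.11 shows that weak concavity would not suffice in Corollary~\ref{concavecor}; see also \cite{cms2}. Cahan and Slinko \cite{cs} characterise the equilibria of best-worst rules for uniform voters. Karpov, Lev and Obraztsova \cite{klo} consider various rules when the winner takes all.

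For plurality, the equilibria are described in \cite{el,dks}. In a closely related model, Osborne \cite{osborne} finds that multicandidate equilibria fail to exist for almost all voter distributions. Theorem~\ref{random} shows that this fragility is not typical of scoring rules. Recent work on plurality treats approximate equilibria and computation \cite{bp1,bp2}, and games with many more candidates than voter positions \cite{fhmt}. Deciding whether an equilibrium exists is known to be NP-complete when parties choose from given sets of nominees \cite{hlst}. In Theorem~\ref{hard} the electorate is fixed, all positions are available, and the rule is the only input.

The concave majorant in Lemma~\ref{iron} is a form of ironing in the sense of Myerson \cite{myerson81}. Convex hulls of integrated Brownian motion were studied by Sinai \cite{sinai}. The majorant of the whole curve $\Phi$ would be tangent to it and would leave no slack for finite $m$. This is why we first restrict $\Phi$ to the chain of Lemma~\ref{brown}.

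\section{Conclusion}\label{concl}

With many candidates, nonconvergent equilibria exist for almost all scoring rules, on both sides of Cox's threshold. That threshold decides whether convergence is possible. Concavity is a condition under which nothing else is possible. Unless $\mathrm P=\mathrm{NP}$, no efficiently checkable condition describes exactly which rules have NCNE.

Our existence theorems are asymptotic, and we have not estimated how fast $P_m(E_m)$ approaches one. We also do not know whether a typical best-rewarding rule has an equilibrium for all electorates at once, or whether Theorem~\ref{curves} holds for asymmetric electorates when $\bar f<1/2$. In several dimensions we have shown convergence for concave rules other than Borda's, but existence for typical rules remains open.

\end{document}
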